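\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,{\rm d}}

\title{\textbf{Final Sizes of Traveling Waves in a Nonlocal Dispersal
Kermack--McKendrick Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study traveling waves of the Kermack--McKendrick model in which
susceptibles and infectives disperse according to the same even, compactly
supported kernel. If the susceptibles do not move, the classical final size
relation fixes the state behind the wave. We prove that no such relation can
hold in general once they disperse. For every $N$ there are a smooth kernel
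and parameters for which the model has $N$ traveling waves with the same
speed, the same state ahead of the front, and pairwise different final sizes.
The common speed can be the minimal wave speed. In particular, the waves of
this model need not be unique up to translation. The same holds on a lattice
with finite range dispersal.
\end{abstract}

\section{Introduction}

The subject of this paper is the epidemic model
\begin{equation}\label{model}
\begin{cases}
\partial_tS=d_1(J*S-S)-\beta SI,\\
\partial_tI=d_2(J*I-I)+\beta SI-\gamma I,
\end{cases}
\qquad x\in\R,
\end{equation}
where $S$ and $I$ are the densities of susceptible and infective individuals.
The positive constants $\beta$, $\gamma$ and $d_1,d_2$ are the rates of
transmission, removal and dispersal. The population is closed: there are no
births and no loss of immunity. By a kernel we mean \emph{an even probability
measure $J$ with compact support, not concentrated at $0$}. This covers both
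continuous dispersal densities and lattice models.

Assume that $\mathcal R_0=\beta S_0/\gamma>1$. A traveling wave of speed $c>0$
is a bounded positive solution depending only on $x+ct$, with
\begin{equation}\label{bc}
S(-\infty)=S_0,\qquad S(+\infty)=S_\infty,\qquad I(\pm\infty)=0 .
\end{equation}
The density $S_0$ ahead of the front is prescribed, whereas $S_\infty$ is
unknown. The difference $S_0-S_\infty$ is the \emph{final size} of the epidemic.

Without spatial structure, the final size is given by the relation of Kermack
and McKendrick \cite{KM},
\begin{equation}\label{classical}
\log(S_0/S_\infty)=\beta(S_0-S_\infty)/\gamma,
\end{equation}
which survives many changes of the model \cite{ME}. If $d_1=0$, integration of
the two equations shows that it also holds for the waves of \eqref{model}.
Models with immobile susceptibles reduce to a scalar equation, and their waves
are unique up to translation; see Diekmann and Kaper \cite{DK}, Carr and Chmaj
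\cite{CC} for the scalar theory at the critical speed, and Faye, Roquejoffre and
Zhang \cite{FRZ}.

When the susceptibles move, this reduction is lost, and the system has no
comparison principle. Waves were constructed by Hosono and Ilyas \cite{HI} for
random diffusion and by Fu, Guo and Wu \cite{FGW} on the nearest neighbor
lattice. For \eqref{model} with a regular kernel, Yang, Li, Li and Wang
\cite{YLLW} showed that the threshold speed for existence is
\[
c^*=\min_{\lambda>0}\frac1\lambda
\Big[d_2\int_\R(e^{\lambda y}-1)\,J({\rm d}y)+\beta S_0-\gamma\Big].
\]
Guo and Shimojo \cite{GS} obtained a stability theorem for all $c\ge c^*$ when
$d_1=d_2$. For models with recruitment of susceptibles, see Chen, Guo and Hamel
\cite{CGH} and the recent work of Chen and Wu \cite{CW}, which also gives the
exact decay at the leading edge. These results do not decide whether the
coefficients of \eqref{model}, together with $S_0$ and $c$, determine the wave,
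or at least its final size. Distinct waves of equal speed are known for the
Fisher--KPP equation with asymmetric nonlocal competition \cite{HKNT}, but in
\eqref{model} the reaction is local and the dispersal is symmetric.

We answer both questions in the negative. Theorem \ref{main} provides, for any
$N$, a kernel and parameters for which \eqref{model}--\eqref{bc} has $N$ waves
of the same speed with pairwise different final sizes. This holds for an open
interval of $S_0$ and for every $d_2$ such that $c^*\le c$, including the one
for which $c=c^*$.

The mechanism is as follows. Long jumps carry susceptibles behind the front,
where they trigger further outbreaks. A kernel with many separated scales
produces a chain of outbreaks, each of which triples the sensitivity to the
susceptible density met by the first one. The last outbreaks act back on this
density, again through long jumps. The feedback is weak, but a long enough
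chain makes it effective. We describe the chain by fast epidemics separated by
entry--exit conditions, an idea used for ordinary differential equations with
slow recruitment or loss of immunity in \cite{JKPS}. Here the outbreaks also
influence their predecessors, so the profile does not solve an initial value
problem. We replace shooting by a fixed point argument of Poincar\'e--Miranda
type.

Section \ref{pre} contains this fixed point argument. In Section \ref{rec} we
study a finite recursion, and in Section \ref{scales} we prove that it governs
the wave equation when the scales separate. The main theorem is proved in
Section \ref{waves}.

\section{Preliminaries}\label{pre}

For a finite even measure $\mu$ with compact support and total mass $|\mu|$, put
\[
\cA_\mu w(\xi)=\int\big(w(\xi+y)-w(\xi)\big)\mu({\rm d}y),\qquad
h_\mu(y)=-\operatorname{sgn}(y)\,\mu\big((|y|,\infty)\big).
\]
Then $\int h_\mu=0$, $\|h_\mu\|_1=\int|y|\dd\mu$, and $(h_\mu*w)'=\cA_\mu w$
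for bounded continuous $w$. Set $\xi=\gamma(x+ct)/c$ and multiply $S$ and $I$ by
$\beta/\gamma$. The wave problem becomes
\begin{equation}\label{W}
S'=\cA_\mu S-SI,\qquad I'=\cA_\nu I+(S-1)I,\qquad
S(-\infty)=s,\quad I(\pm\infty)=0 .
\end{equation}
Here $s=\mathcal R_0$, the measure $\mu$ is $d_1/\gamma$ times the image of $J$
under $y\mapsto\gamma y/c$, and $\nu=(d_2/d_1)\mu$. The inequality $c\ge c^*$
means that
\begin{equation}\label{char}
\lambda=s-1+\chi(\lambda),\qquad \chi(\lambda):=\int(e^{\lambda y}-1)\dd\nu,
\end{equation}
has a positive root.

In this section we fix $R\ge100$, write $h=h_\mu$, and assume
\begin{equation}\label{small}
|\mu|\le1/2,\qquad \|h\|_1\le4/R .
\end{equation}
Let $X$ be the set of Lipschitz functions $q$ on $\R$ such that $q(0)=0$,
$-2\le q'\le2R$, and $q(\xi)\le2\xi$ for $\xi\le0$. It is convex, and compact
for locally uniform convergence. Let $(Z_r)_{r\ge0}$ be the compound Poisson
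process with jump measure $\mu$. For $q\in X$ define
\[
U_q(\xi)=\mathbb E\exp\Big(-\int_0^\infty e^{q(\xi-r+Z_r)}\dd r\Big).
\]
Almost surely $Z_r/r\to0$. Hence $0<U_q<1$, and by dominated convergence
$U_q(-\infty)=1$ and $(q,\xi)\mapsto U_q(\xi)$ is continuous. Conditioning on
the first jump gives $U_q'=\cA_\mu U_q-e^qU_q$.

Given $q\in X$ and $\alpha\in[R/2,R]$, set
\[
I=e^q,\qquad S=\sigma U_q,\qquad F=SI,\qquad Y(\xi)=\int_{-\infty}^\xi F,
\]
where $\sigma>0$ is chosen so that $S(0)+Y(0)=\alpha$. Then $\sigma=S(-\infty)$
is a continuous function of $(q,\alpha)$. Integrating $S'=\cA_\mu S-F$ gives
\begin{equation}\label{int}
S=\sigma-Y+h*S .
\end{equation}
Since $|h*S|\le2\sigma/R$, evaluation at $0$ gives $\sigma\le2R$. It follows that
\begin{equation}\label{bounds}
|h*S|\le4,\quad|\sigma-\alpha|\le4,\quad Y\le\sigma+4\le2R,\qquad
Y(\xi)\le\tfrac\sigma2e^{2\xi}\ \text{ and }\ S(\xi)\ge4\ \text{ for }\xi\le0 .
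\end{equation}

\begin{definition}
Let $0\le\eta\le1/2$. The pair $(S,I)$ associated with $(q,\alpha)$ is an
\emph{$\eta$-wave with label $\alpha$} if $|q'-(S-1)|\le\eta$ almost everywhere.
\end{definition}

\begin{lemma}\label{basic}
Every $\eta$-wave satisfies $I\le2R$, $I(\pm\infty)=0$, $\|S'\|_1\le3R$ and
$S(+\infty)=\sigma-Y(+\infty)$.
\end{lemma}

\begin{proof}
From $I'\le F-I/2$ we get $I(\xi)+\frac12\int_{-\infty}^\xi I\le2R$. Thus $I$ is
bounded, integrable and Lipschitz, and so tends to $0$ at both ends. The
bounded function $S'$ solves $S'=h*S'-F$. Therefore
$S'=-\sum_{j\ge0}h^{*j}*F$ and $\|S'\|_1\le3R$. The last assertion follows from
\eqref{int}.
\end{proof}

\begin{lemma}\label{ivt}
Let $s\ge4$, let $\lambda>0$ solve \eqref{char}, and assume that
$\eta:=\int e^{\lambda|y|}\dd\nu\le1/2$. Let $\alpha',\alpha''\in[R/2,R]$.
Suppose that every $\eta$-wave with label $\alpha'$ has $\sigma<s$, and that
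every $\eta$-wave with label $\alpha''$ has $\sigma>s$. Then some $\eta$-wave
with label between $\alpha'$ and $\alpha''$ solves \eqref{W}.
\end{lemma}

\begin{proof}
Put $\mathcal E_q(\xi)=\int(e^{q(\xi+y)-q(\xi)}-1)\,\nu({\rm d}y)$, so that
$\mathcal E_q\ge-\eta$. Define $\tilde q$ by $\tilde q(0)=0$ and
\begin{equation}\label{map}
\tilde q\,'=S-1+\min\{\mathcal E_q,\ \sigma-S+\chi(\lambda),\ \eta\}.
\end{equation}
The minimum lies in $[-\eta,\eta]$, so $\tilde q\in X$ by \eqref{bounds}.
Suppose that $\alpha'\le\alpha''$, and let $\tilde\alpha$ be the point of
$[\alpha',\alpha'']$ nearest to $\alpha-(\sigma-s)$. (In the opposite case,
reverse the sign of $\sigma-s$.) By the Schauder--Tychonoff theorem, the map
$(q,\alpha)\mapsto(\tilde q,\tilde\alpha)$ has a fixed point in
$X\times[\alpha',\alpha'']$, and this is an $\eta$-wave. If it had $\sigma<s$
then $\alpha=\alpha''$, and if it had $\sigma>s$ then $\alpha=\alpha'$. Both are
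excluded, so $\sigma=s$.

It remains to show that the minimum in \eqref{map} equals $\mathcal E_q$. Note
that $\lambda\ge3$. The second entry gives $q'\le\lambda$. Hence
$|q'|\le\lambda$ and $\mathcal E_q\le\eta$, so the third entry can be dropped.
Put $D=\lambda-q'\in[0,\lambda+2]$ and $w=s-S>0$. Then $D=(w+\Gamma-\Xi)_+$,
where
\[
\Gamma(\xi)=\int_{y>0}e^{\lambda y}\Big(1-e^{-\int_\xi^{\xi+y}D}\Big)\nu({\rm d}y),
\qquad
\Xi(\xi)=\int_{y>0}e^{-\lambda y}\Big(e^{\int_{\xi-y}^\xi D}-1\Big)\nu({\rm d}y).
\]
In particular $D\le\rho:=w+\Gamma$. We have $w'=\cA_\mu w+F\ge-|\mu|w$ and
$\Gamma'\ge-\eta D$, so $\rho'\ge-\rho$. This gives
$\int_{\xi-y}^\xi D\le e^y\rho(\xi)$ for $y>0$. Using $e^z-1\le ze^z$, we obtain
\[
\Xi\le\rho\int_{y>0}e^{-\lambda y}e^{(\lambda+2)y}e^y\dd\nu\le\eta\rho\le\rho .
\]
Thus $D=w+\Gamma-\Xi$, that is, $q'=S-1+\mathcal E_q$. This is the second
equation of \eqref{W}.
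\end{proof}

Finally we recall the classical epidemic $S'=-SI$, $I'=(S-1)I$. Consider a
positive entire solution with $I(-\infty)=0$ and $1<S(-\infty)<\infty$. Then
$I(+\infty)=0$. Its mass $m=\int SI=\int I$ satisfies
$S(+\infty)=S(-\infty)-m=S(-\infty)e^{-m}$, so that
\begin{equation}\label{Theta}
S(\mp\infty)=\Theta(\pm m),\qquad
\Theta(m):=\frac m{1-e^{-m}}=1+\frac m2+O(m^2).
\end{equation}
The function $\Theta$ is increasing, and $\Theta(m)\ge1+m/2$.

\section{A recursion for successive outbreaks}\label{rec}

Let $H$ be the Heaviside function. For $0<g\le1/4$ put
\[
\hat h_g(\tau)=-g\operatorname{sgn}(\tau)\mathbf 1_{|\tau|<1},\qquad
P_g=\sum_{j\ge1}\hat h_g^{*j}*H .
\]
The function $P_g$ is continuous, vanishes at $\pm\infty$, and is $O(g)$. Since
$P_g=\hat h_g*H+\hat h_g*P_g$,
\begin{equation}\label{P}
P_g(\tau)=g(1-|\tau|)_++\pi_g(\tau),\qquad \|\pi_g\|_{C^1(\R)}=O(g^2).
\end{equation}

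Given $g_1,g_2,\dots$, write $P_k=P_{g_k}$ and $B_k=P_1(0)+\dots+P_k(0)$, with
$B_0=0$. We define functions $\sigma_k$, $M_k$ and $v_k:=1-\sigma_k+M_k$ of
$\alpha$, starting from $\sigma_0=\alpha$ and $M_0=\Theta^{-1}(\alpha)$. At step
$k$, write $M=M_{k-1}$, $v=v_{k-1}$, $P=P_k$, solve
\begin{align}
v&=\frac1T\int_0^T\Big[M\big(P(0)-P(\tau)\big)+m\big(P(-T)-P(\tau-T)\big)\Big]\dd\tau,
\label{E1}\\
\Theta(m)&=1-v+M\big(P(0)-P(T)\big)+m\big(P(-T)-B_k\big)\label{E2}
\end{align}
for $(T,m)\in\mathcal D_k$, and set
\begin{equation}\label{E3}
\sigma_k=\sigma_{k-1}+MP(0)+mP(-T),\qquad M_k=M+m .
\end{equation}
Here, with a small parameter $\delta>0$,
\[
\mathcal D_1=[\tfrac1{4\delta},\tfrac2\delta]\times[\tfrac\delta2,3\delta],\qquad
\mathcal D_k=[\tfrac34,\tfrac{19}{20}]\times[\tfrac34g_kR,\ g_kR]\quad(k\ge2).
\]
In Section \ref{scales}, $T$ and $m$ will be the position and the mass of an
outbreak on the $k$th scale. The numbers $\sigma_k$ and $1-v_k$ will be the
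values of $S$ at the two ends of that scale.

A dot denotes ${\rm d}/{\rm d}\alpha$. In this section the constants in
$O(\cdot)$ are absolute.

\begin{lemma}\label{amplify}
There is an absolute constant $C_0$ with the following property. Let $\delta$ be
small, and let $R$ be large in terms of $\delta$. Then there are $K\ge2$,
numbers $g_1,\dots,g_K$, and closed intervals
$[(1-\delta/2)R,R]=\Lambda_0\supset\dots\supset\Lambda_K$ with right endpoint
$R$, such that for $1\le k\le K$, with $V_k:=v_k(R)$:
\begin{description}
\item[(i)] $g_1=(1+\delta)/R$, $g_k=20V_{k-1}/(9R)$ for $k\ge2$, and
$R^{-2/3}\le V_k\le2\delta(4/5)^{k-1}$;
\item[(ii)] for $\alpha\in\Lambda_{k-1}$, the system \eqref{E1}--\eqref{E2} has
exactly one solution in $\mathcal D_k$, and it is $C^1$ in $\alpha$;
\item[(iii)] $v_k$ maps $\Lambda_k$ strictly increasingly onto $[0.9V_k,V_k]$,
and $M_k=(1+O(V_k))R$ on $\Lambda_k$;
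\item[(iv)] $0<R\dot\sigma_K\le C_0V_K\dot v_K$ on $\Lambda_K$.
\end{description}
\end{lemma}

\begin{proof}
Let $K$ be the largest integer with $\delta(7/3)^{K-1}\le c_0R^2$, where
$c_0\in(0,1)$ is an absolute constant chosen below. Along with (i)--(iii), we
prove by induction that on $\Lambda_k$
\begin{equation}\label{ind}
V_k=(1+O(\delta))\,\delta\,(7/9)^{k-1},\qquad
\dot v_k=(1+O(\delta))\,3^{k-1}/R,\qquad \tfrac12\le\dot\sigma_k\le2 .
\end{equation}
Since $9/7<(7/3)^{3/10}$, the first relation gives
$V_k\ge c(\delta)R^{-3/5}$ for $k\le K$, and hence the bounds in (i). The second
gives $|\Lambda_k|\le V_kR$. As $M_k-\alpha=O(1)$, this yields the estimate of
$M_k$ in (iii).

For $k=1$ we use the variable $a=g_1\alpha\in[1+(\delta-\delta^2)/2,1+\delta]$.
The quantities $\alpha-M_0=1-v_0$ and their derivatives are exponentially small
in $R$. By \eqref{P}, as $R\to\infty$ the system \eqref{E1}--\eqref{E2}
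converges, in $C^1$ with respect to $(a,T,m)$, to
\[
1=a\Big(1-\frac1{2T}\Big),\qquad \Theta(m)=a .
\]
This system has a single solution, which is nondegenerate and interior to
$\mathcal D_1$. This proves (ii) for large $R$. Moreover $v_1$ converges in
$C^1$, as a function of $a$, to $1+\Theta^{-1}(a)-a$, and $\dot\sigma_1\to1$.
Thus $v_1=(1+O(\delta))(a-1)$ and ${\rm d}v_1/{\rm d}a=1+O(\delta)$. This gives
\eqref{ind}, and (iii) holds with $\Lambda_1=\{v_1\ge0.9V_1\}$.

Let $2\le k\le K$, $V=V_{k-1}$ and $A=g_kR=20V/9$. On $\Lambda_{k-1}$ put
\[
\theta=2v/A\in[0.81,0.9],\qquad r=m/A,\qquad y=M/R=1+O(V).
\]
We have $B_k=O(1/R)=O(V)$. After division by $A$, \eqref{P} turns
\eqref{E1}--\eqref{E2} into
\[
\frac\theta2=\frac T2+\varepsilon_1(T,r,y),\qquad
\frac r2=-\frac\theta2+T+\varepsilon_2(T,r,y).
\]
On $\mathcal D_k$, the $\varepsilon_j$ and their derivatives in $T$ and $r$ are
$O(V)$, and their derivatives in $y$ are $O(1)$. The contraction principle and
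the implicit function theorem give (ii), with $T,r=\theta+O(V)$. By \eqref{ind},
$\dot y=(\dot\sigma_{k-1}+\dot v)/R=O(\dot v)=O(V)\dot\theta$. Hence
$\dot T,\dot r=(1+O(V))\dot\theta$. Now \eqref{E3} and
$v_k=v+m-MP(0)-mP(-T)$ yield
\begin{equation}\label{step}
v_k=A\big(\tfrac32\theta-1+O(V)\big),\qquad
\dot v_k=(3+O(V))\dot v,\qquad
\dot\sigma_k=\dot\sigma_{k-1}+O(g_k+g_k\dot v).
\end{equation}
So $v_k$ increases on $\Lambda_{k-1}$ from $(0.215+O(V))A$ to
$V_k=(0.35+O(V))A=(7/9+O(V))V$, and we may take $\Lambda_k=\{v_k\ge0.9V_k\}$.

The derivation of \eqref{step} used \eqref{ind} only up to a factor $2$. Since
$\sum_jV_j\le10\delta$, multiplying over all steps gives the first two
relations of \eqref{ind}, with constants independent of $k$. Summing the last
relation of \eqref{step} gives
\[
|\dot\sigma_k-\dot\sigma_1|=O(1/R)+O\big(\delta(7/3)^{k-1}/R^2\big)=O(1/R)+O(c_0).
\]
For small $c_0$ this closes the induction. Finally, the maximality of $K$ gives
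$V_K\dot v_K\ge c_0R/3$, so (iv) holds with $C_0=6/c_0$.
\end{proof}

We add one more scale, which will carry many outbreaks. Given $N\ge1$, fix an
integer $\ell\ge1000(C_0+1)(N+1)$. From now on $\delta$ is small in terms of
$\ell$, and $R$ is large in terms of $\delta$. We write $O_\ell(\cdot)$ when the
constant depends only on $\ell$. Put
\[
V=V_K,\qquad g_{K+1}=2\ell V/R,\qquad
\Psi=\sigma_K+(\sigma_K-1)P_{K+1}(0)+g_{K+1}\ell V .
\]
Then $\sum_{k\le K+1}g_k\le3/(2R)$. For $1\le i\le N$ define the interval
\[
E_i=\Big\{\alpha\in\Lambda_K:\ \ell+i+\tfrac18\le\frac{\ell V}{v_K(\alpha)}
\le\ell+i+\tfrac38\Big\}.
\]
On these intervals $V-v_K\le(N+1)V/\ell$. By Lemma \ref{amplify}(iv), $\Psi$ is
increasing on $\Lambda_K$, and
\begin{equation}\label{window}
0.99V^2\le v_K(\alpha)^2\le V^2,\qquad
0\le\Psi(R)-\Psi(\alpha)\le\frac{V^2}{100R}\qquad(\alpha\in E_i).
\end{equation}

\section{Separation of scales}\label{scales}

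Fix $\gamma,c>0$ and a kernel $J_0$, and let $\kappa$ be the image of $J_0$ under
$y\mapsto\gamma y/c$. For a large integer $n$ and $1\le k\le K+1$, put
$L_k=(\gamma/c)n^k$ and
\begin{equation}\label{kernel}
\mu_k=\frac{g_k}{L_k}\Big(\kappa(\cdot-L_k)+\kappa(\cdot+L_k)
+\mathbf 1_{k=1}\,\kappa\Big),\qquad \mu=\sum_{k=1}^{K+1}\mu_k .
\end{equation}
Then \eqref{small} holds for large $n$. Write $h_k=h_{\mu_k}$ and
$W_k=\sum_{j>k}h_j*S$. We set $L_0=0$ and $L_{K+2}=\infty$.

Throughout this section $\ell,\delta,R$ are fixed and $n\to\infty$. We consider
a sequence of $\eta$-waves for the measures \eqref{kernel}, with $\eta\to0$ and
with labels converging to some $\alpha\in E_i$. We omit the index $n$ and pass
to subsequences freely.

\begin{lemma}\label{blow}
Let $1\le k\le K+1$ and let $(\xi_n)$ be any sequence. Along a subsequence,
$\sigma+W_k(\xi_n)$ has a limit $\varsigma$, and $S(\xi_n+L_k\tau)$ and
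$Y(\xi_n+L_k\tau)$ converge for almost every $\tau$ to functions $\bar S$ and
$\bar Y$. Moreover
\[
\bar S=\varsigma-\bar Y-P_k*{\rm d}\bar Y,\qquad
(h_k*S)(\xi_n+L_k\tau)\to-(P_k*{\rm d}\bar Y)(\tau)\quad\text{locally uniformly}.
\]
\end{lemma}

\begin{proof}
By \eqref{bounds} and Lemma \ref{basic}, Helly's theorem applies to $S$ and $Y$.
We pass to the limit in \eqref{int}. For $j<k$ we have
$\|h_j*S\|_1\le\|S'\|_1\int|y\,h_j(y)|\dd y=o(L_k)$, so these terms vanish in
$L^1$ after rescaling. Since $W_k'=o(1/L_k)$ uniformly, $\sigma+W_k$ tends to
the constant $\varsigma$, locally uniformly in $\tau$. Since
$L_kh_k(L_k\cdot)\to\hat h_{g_k}$ in $L^1$, the remaining term tends locally
uniformly to $\hat h_{g_k}*\bar S$. Hence
$\bar S=\varsigma-\bar Y+\hat h_{g_k}*\bar S$. Summing the Neumann series and
using $\int\hat h_{g_k}=0$ gives both formulas.
\end{proof}

We take $\bar S$ and $\bar Y$ right-continuous, and we call $\tau$ \emph{good}
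if both convergences hold at $\tau$.

Since $|\mu|\to0$ and $\eta\to0$, every locally uniform limit of translates of
$(S,I)$ solves the classical epidemic system. In particular $(S,I)$ itself
converges to a solution with $I(0)=1$. By \eqref{int} and \eqref{bounds}, this
solution starts from $(\alpha,0)$. By \eqref{Theta} it has mass $M_0(\alpha)$,
and its final susceptible density is exponentially small in $R$. We may thus
fix $\xi_0>0$ such that $S(\xi_0)\le1/4$ and $Y(-\xi_0)\le1$ for large $n$.
Then \eqref{int} and \eqref{bounds} give
\begin{equation}\label{rest}
\int_{|\xi|>\xi_0}F\le10 .
\end{equation}

\begin{lemma}\label{quiet}
Let $1\le k\le K+2$ and let $n$ be large.
\begin{description}
\item[(i)] For every interval $Q\subset[2L_{k-1},\infty)$,
\[
\int_Q|\cA_\mu S|\le\frac{100}R+\frac{10|Q|}{L_k},
\]
where the last term is absent if $k=K+2$.
\item[(ii)] If $\xi_*\ge2L_{k-1}$ and $S(\xi_*)\le1-w$ with $w\ge R^{-3/4}$,
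then $Y(\xi_*+L_k/R)-Y(\xi_*)\le3I(\xi_*)/w$.
\end{description}
\end{lemma}

\begin{proof}
We have $\cA_\mu S=h*S'=h*h*S'-h*F$, and $\|h*h*S'\|_1\le48/R$. Split
$F=F_0+F_1$ with $F_0=F\mathbf 1_{[-\xi_0,\xi_0]}$. By \eqref{rest},
$\|h*F_1\|_1\le40/R$. On $Q$ the functions $h_j*F_0$ with $j<k$ vanish, so
$|h*F_0|\le2R\sum_{j\ge k}3g_j/L_j\le10/L_k$ there. This proves (i).

In the situation of (ii), the inequality $S'\le\cA_\mu S$ and (i) give
$S\le1-w/2$ between $\xi_*$ and $\xi_*+L_k/R$. There $q'\le-w/3$ and $F\le I$,
and (ii) follows.
\end{proof}

Now apply Lemma \ref{blow} on the scale $L_k$ with $\xi_n=0$. Since $q(0)=0$ and
$q\le\log(2R)$,
\begin{equation}\label{phi}
\frac{q(L_k\tau)}{L_k}\longrightarrow\varphi(\tau):=\int_0^\tau(\bar S-1)\le0
\end{equation}
locally uniformly. Where $\varphi<0$, the function $I$ is exponentially small in
$L_k$. Hence ${\rm d}\bar Y$ is supported in $\{\varphi=0\}$. The next lemma
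describes what happens when $\varphi$ returns to zero.

\begin{lemma}\label{bounce}
Let $T>0$. Suppose that $\varphi(T)=0$, that $\varphi<0$ on some interval
$(T',T)$, and that $\bar S(T^-)=1+u$ with $R^{-3/4}\le u\le4\delta$. Then
${\rm d}\bar Y$ has an atom at $T$, whose mass $m$ satisfies
\begin{equation}\label{jump}
\Theta(m)=1+u-B_{k-1}m .
\end{equation}
In particular $m=(2+O(\delta))u$.
\end{lemma}

\begin{proof}
Since $\varphi\le0$, we have $\bar S(T^+)\le1$. So there is an atom at $T$ of
mass at least $u$. Choose good points $\tau_-<T<\tau_+$ close to $T$, and put
$Q=[\tau_-L_k,\tau_+L_k]$. By Lemma \ref{quiet}(i), we can arrange that
\begin{equation}\label{local}
S(\xi)=1+u-\big(Y(\xi)-Y(\tau_-L_k)\big)+O(1/R)\qquad\text{on }Q .
\end{equation}
Define $\xi_n\in Q$ by $Y(\xi_n)-Y(\tau_-L_k)=u/2$. Then $\xi_n/L_k\to T$.

On the part of $Q$ to the left of $\xi_n$ we have $1+u/3\le S\le1+2u$. Hence
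$I(\xi)\le I(\xi_n)e^{u(\xi-\xi_n)/4}$ there, and integration gives
$I(\xi_n)\ge u^2/16$. Therefore $(S,I)(\xi_n+\cdot)$ converges to a positive
classical epidemic, whose mass $m$ satisfies $1+u/3\le\Theta(m)\le1+2u$. Its
final susceptible density is $\Theta(-m)\le1-u/4$. By \eqref{local}, there is a
fixed $\xi'$ such that $S\le1-u/6$ on $Q\cap[\xi_n+\xi',\infty)$ for large $n$.
Thus, within $Q$, $F$ decays exponentially on both sides of $\xi_n$, uniformly
in $n$. It follows that the atom has mass exactly $m$. Since $W_0'\to0$
uniformly, \eqref{int} also gives
\[
\Theta(m)=\lim\big(\sigma+W_0(\xi_n)\big)-\bar Y(T^-).
\]

Write $W_0=W_{k-1}+\sum_{j<k}h_j*S$. By Lemma \ref{blow} on the scale $L_k$,
$\sigma+W_{k-1}(\xi_n)\to\bar S(T^-)+\bar Y(T^-)$. For $j<k$, apply Lemma
\ref{blow} on the scale $L_j$ with centers $\xi_n$. By the exponential decay,
the limit measure is a single atom of mass $m$ at $0$. So
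$(h_j*S)(\xi_n)\to-mP_j(0)$, and \eqref{jump} follows. The last assertion
follows from \eqref{Theta} and $B_{k-1}=O(1/R)$.
\end{proof}

\begin{lemma}\label{limit}
Let $v=v_K(\alpha)$, and let $f\in[1/8,3/8]$ be the fractional part of
$\ell V/v$. Along a subsequence,
\begin{align}
\lim\sigma&=\Psi(\alpha)+\frac{2v^2}Rf(1-f)+O_\ell(\delta)\frac{V^2}R,\label{L1}\\
\lim S(+\infty)&=1-v(1-2f)+O_\ell(\delta)V .\label{L2}
\end{align}
\end{lemma}

\begin{proof}
We first prove the following statement for $0\le k\le K$:
\begin{equation}\label{Hk}
\sigma+W_k(0)\to\sigma_k(\alpha),\qquad
Y(\tau L_{k+1})\to M_k(\alpha)\quad\text{for }0<\tau\le1/R .
\end{equation}
For $k=0$, the number $\sigma+W_0(0)$ is the label, by \eqref{int}. The second
assertion follows from the convergence to the classical epidemic and Lemma
\ref{quiet}(ii), applied at fixed and arbitrarily large $\xi_*$.

Let $1\le k\le K+1$ and assume \eqref{Hk} for $k-1$. For now write
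$M=M_{k-1}$, $v=v_{k-1}$ and $P=P_k$. Take the limit on the scale $L_k$ with
center $0$. Then ${\rm d}\bar Y$ consists of an atom of mass $M$ at $0$ and a
measure $\omega$ on $[1/R,\infty)$. By \eqref{rest}, $\omega$ has mass at most
$10$. Since $W_{k-1}=W_k+h_k*S$, Lemma \ref{blow} gives
\begin{equation}\label{match}
\varsigma=\sigma_{k-1}+MP(0)+\int P(-y)\,\omega({\rm d}y)
\end{equation}
and, for $\tau>0$,
\begin{align}
\bar S(\tau)-1&=-v+M\big(P(0)-P(\tau)\big)-\omega((0,\tau])
+\int\big(P(-y)-P(\tau-y)\big)\omega({\rm d}y)\label{exact}\\
&=-v+Mg_k\min\{\tau,1\}-\omega((0,\tau])+O(g_k).\label{rough}
\end{align}
We locate $\omega$ by means of \eqref{rough}, recalling that it is supported in
$\{\varphi=0\}$.

\emph{The case $k=1$.} Here
$\bar S=a\min\{\tau,1\}-\omega((0,\tau])+O(1/R)$, with $a=g_1\alpha$. So
$\varphi$ has a first positive zero $T$, which is as close as we wish to
$a/(2(a-1))$ if $R$ is large. At this zero $u=a-1+O(1/R)$. By Lemma
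\ref{bounce}, $\omega$ has an atom of mass $m=(2+O(\delta))u$ at $T$. Then
$\bar S<1$ on $[T,\infty)$, so $\varphi$ has no further zero. Thus $\omega$ is
this single atom, and $(T,m)\in\mathcal D_1$.

\emph{The case $k\ge2$.} Put $\zeta=g_kR/(2v)$. Then $\zeta\in[10/9,100/81]$ if
$k\le K$, and $\zeta=\ell V/v$ if $k=K+1$. In both cases $\zeta\le2\ell$, and
its fractional part $f$ lies in $[1/9,3/8]$. By Lemma \ref{amplify}(iii),
\begin{equation}\label{ball}
\varphi'(\tau)=v\big(2\zeta\min\{\tau,1\}-1+O_\ell(\delta)\big)-\omega((0,\tau]).
\end{equation}
We claim that $\omega$ consists of exactly $\lfloor\zeta\rfloor$ atoms, with
positions and masses
\begin{equation}\label{atoms}
T_j=j/\zeta+O_\ell(\delta),\qquad m_j=(2+O_\ell(\delta))v .
\end{equation}
Set $T_0=0$, and suppose that the first $j$ positive zeros of $\varphi$ and
their atoms are as stated. If $j<\lfloor\zeta\rfloor$, then
$(j+1)/\zeta\le1-1/(18\ell)$. From $T_j$ up to the next zero, and as long as
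$\tau\le1$, \eqref{ball} gives
\[
\varphi(\tau)=v(\tau-T_j)\big(\zeta(\tau-T_j)-1+O_\ell(\delta)\big).
\]
So the next zero is $T_{j+1}=(j+1)/\zeta+O_\ell(\delta)$, and there
$u=(1+O_\ell(\delta))v$. Lemma \ref{bounce} gives the stated value of $m_{j+1}$.
If $j=\lfloor\zeta\rfloor$, then $\varphi'\le v(2f-1+O_\ell(\delta))\le-v/5$
beyond $T_j$, and there is no further zero. This proves the claim. For $k\le K$
there is thus a single atom, with $(T,m)\in\mathcal D_k$.

\emph{The induction step.} Let $k\le K$. By \eqref{exact}, the condition
$\varphi(T)=0$ is exactly \eqref{E1}, and \eqref{jump} is exactly \eqref{E2}. By
the uniqueness in Lemma \ref{amplify}(ii) and by \eqref{match}, we get
$\varsigma=\sigma_k(\alpha)$, $\bar Y(+\infty)=M_k(\alpha)$ and
$\bar S(+\infty)=1-v_k(\alpha)$. Take a large good point $\tau\ge2$. At
$\xi_*=\tau L_k$ we have $S(\xi_*)\le1-v_k/2$ for large $n$, and $I(\xi_*)\to0$
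by \eqref{phi}. Lemma \ref{quiet}(ii), with $k+1$ in place of $k$, now gives
\eqref{Hk}.

\emph{The last scale.} Let $k=K+1$ and $g=g_{K+1}$. As $W_{K+1}=0$, we have
$\sigma\to\varsigma$. The same use of Lemma \ref{quiet}(ii) gives
$Y(+\infty)\to\bar Y(+\infty)$. Hence $S(+\infty)\to\bar S(+\infty)$, and
\eqref{L2} follows from \eqref{ball} and \eqref{atoms}. Next insert
$M=\sigma_K-1+v$, \eqref{P} and \eqref{atoms} into \eqref{match}:
\[
\varsigma=\sigma_K+(\sigma_K-1)P(0)
+gv\Big[1+2\sum_{j=1}^{\lfloor\zeta\rfloor}\Big(1-\frac j\zeta\Big)+O_\ell(\delta)\Big].
\]
The bracket equals $\zeta+f(1-f)/\zeta+O_\ell(\delta)$. Since $v\zeta=\ell V$ and
$gv/\zeta=2v^2/R$, this is \eqref{L1}.
\end{proof}

\section{Traveling waves with different final sizes}\label{waves}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\beta,\gamma,c>0$, an integer $N\ge1$ and a kernel $J_0$ be given. There
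exist a kernel $J$, which is a finite convex combination of $J_0$ and some of
its integer translates, a rate $d_1>0$, and a nonempty open interval
$\mathcal I\subset(\gamma/\beta,\infty)$ such that the following holds for every
$S_0\in\mathcal I$.
\begin{description}
\item[(i)] For every $d_2>0$ such that $c^*\le c$, the problem
\eqref{model}--\eqref{bc} has at least $N$ traveling waves of speed $c$ with
pairwise different values of $S_\infty$.
\item[(ii)] There is a value $d_2>0$ for which $c^*=c$. For this value, the $N$
waves travel at the speed $c^*$.
\end{description}
\end{theorem}

\begin{proof}
Choose $\ell$, $\delta$ and $R$ as in Section \ref{rec}. Define $d_1$ and $J$ by
the measure $\mu$ in \eqref{kernel}, with $n$ to be fixed below. A translation
by $L_k$ in $\xi$ is a translation by $n^k$ in $x$, so $J$ has the stated form.

The main terms in \eqref{L1} and \eqref{L2} are continuous on the compact set
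$\bigcup_iE_i$. By Lemma \ref{limit} and an argument by contradiction, there are
$n_0$ and $\eta_0\in(0,1/2]$ with the following property. For $n\ge n_0$, every
$\eta_0$-wave with label $\alpha\in\bigcup_iE_i$ satisfies
\begin{equation}\label{final}
\sigma=\Psi(\alpha)+\frac{2v^2}Rf(1-f)+O_\ell(\delta)\frac{V^2}R,\qquad
1-S(+\infty)=v(1-2f)+O_\ell(\delta)V,
\end{equation}
where $v=v_K(\alpha)$ and $f$ is the fractional part of $\ell V/v$. Let
$\mathcal I$ be the set of $S_0$ for which $s=\beta S_0/\gamma$ satisfies
\[
0.3<\frac R{V^2}\big(s-\Psi(R)\big)<0.4 .
\]
Since $\Psi(R)=R+O(1)$, we have $4\le s\le2R$.

We check that $\nu$ is small whenever $c^*\le c$. Let $\lambda$ be the least
positive root of \eqref{char}. By convexity,
\[
\chi'(\lambda)=\int y\sinh(\lambda y)\dd\nu\le1 .
\]
As $2\chi(\lambda)\le\lambda\chi'(\lambda)$, we get $3\le\lambda\le2(s-1)\le4R$.
The bound on $\chi'$ shows that the set $\{|y|\ge L_1/2\}$ contributes
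$O(1/L_1)$ to $\eta=\int e^{\lambda|y|}\dd\nu$. By \eqref{kernel}, the rest of
$\nu$ is a multiple of the fixed measure $\kappa$, and its mass is at most
$\nu(\{|y|\ge L_1/2\})$. Hence $\eta\to0$ as $n\to\infty$, uniformly in $s$ and
in the admissible $d_2$. Fix $n\ge n_0$ so large that always $\eta\le\eta_0$.

Now fix $S_0\in\mathcal I$ and an admissible $d_2$. At one endpoint of $E_i$ we
have $f=1/8$, and at the other $f=3/8$. By \eqref{window} and \eqref{final}, the
$\eta$-waves with these two labels satisfy, respectively,
\[
\frac R{V^2}\big(\sigma-\Psi(R)\big)\le\frac7{32}+O_\ell(\delta)<0.3,\qquad
\frac R{V^2}\big(\sigma-\Psi(R)\big)\ge0.99\cdot\frac{15}{32}-0.01-O_\ell(\delta)>0.4 .
\]
Lemma \ref{ivt} therefore gives, for each $1\le i\le N$, an $\eta$-wave
$(S_i,I_i)$ with label $\alpha_i\in E_i$ which solves \eqref{W}. By Lemma
\ref{basic}, it is bounded and $S_i(+\infty)$ exists.

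It remains to compare the final sizes. Since $(1-2f)^2=1-4f(1-f)$, eliminating
$f$ from \eqref{final} gives
\begin{equation}\label{sizes}
\big(1-S_i(+\infty)\big)^2
=v_K(\alpha_i)^2+2R\,\Psi(\alpha_i)-2Rs+O_\ell(\delta)V^2 .
\end{equation}
For $i\ne j$, the values of $\ell V/v_K$ at $\alpha_i$ and $\alpha_j$ differ by
at least $3/4$ and are at most $2\ell$. Hence the values of $v_K^2$ differ by at
least $V^2/(4\ell)$. Both $v_K$ and $\Psi$ are increasing, so the main terms of
\eqref{sizes} differ by at least the same amount. As $\delta$ is small in terms
of $\ell$, the numbers $S_i(+\infty)$ are pairwise different. This proves (i).

For (ii), take
\[
\frac{d_2}{d_1}=\max_{\lambda\ge s-1}\ \frac{\lambda-s+1}{\int(e^{\lambda y}-1)\dd\mu}.
\]
Then $s-1+\chi(\lambda)\ge\lambda$ for all $\lambda>0$, with equality at some
$\lambda$. This means that $c^*=c$.
\end{proof}

\begin{remark}
If $J_0$ has a smooth density that is positive at $0$, so does $J$. If $J_0$ is
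the nearest neighbor kernel, then \eqref{model} is a lattice system with finite
range dispersal. Since $d_1=\gamma|\mu|\to0$ as $n\to\infty$, the dispersal rate
of the susceptibles can be taken arbitrarily small, at the price of longer
jumps. The construction needs a large $\mathcal R_0$ and a kernel with many
scales. It makes no assertion about kernels that decrease in $|x|$, or about the
stability of the waves.
\end{remark}

\end{document}
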